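\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}

\title{A short proof of the rigidity of minimal Lagrangian surfaces\\ with Legendrian capillary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo and Sun proved that a minimal Lagrangian annulus in $\B^4$ with Legendrian capillary boundary on $\Sph^3$ is a Lagrangian catenoid. This note gives a short, self-contained proof. In suitable coordinates $(z,w)$ the surface is a holomorphic curve, and the boundary condition is a linear differential equation whose solution has constant product $zw$. Hence $zw$ is constant on the whole surface. The argument applies to any topological type, includes the free boundary case, and uses the boundary condition on one arc only.

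\medskip
\noindent\emph{Keywords:} minimal Lagrangian surface, Legendrian capillary boundary, Lagrangian catenoid, holomorphic curve.

\noindent\emph{2010 MSC:} 53C24, 53C42.
\end{abstract}

\section{Introduction}

Let $J$ be an orthogonal complex structure on the Euclidean space $\R^4$, and let $\B^4$ be the closed unit ball, with boundary $\Sph^3$. A surface in $\R^4$ is \emph{Lagrangian} if $J$ takes its tangent planes to its normal planes. A curve in $\Sph^3$ is \emph{Legendrian} if it is orthogonal to $Jx$ at each of its points $x$. Throughout, $\Sigma$ is a compact connected surface with nonempty boundary, and $x:\Sigma\to\B^4$ is a Lagrangian immersion, smooth up to the boundary, with $x(\partial\Sigma)\subset\Sph^3$. By a \emph{congruence} we mean an orthogonal map of $\R^4$ that commutes with $J$.

We recall the boundary condition of Li, Wang and Weng \cite{LWW}. Let $\tau$ be a unit tangent of $\partial\Sigma$ and $\nu$ the outward unit conormal. Where the boundary is Legendrian, $x$, $Jx$ and $\nu$ are all orthogonal to $\tau$ and $J\tau$. Since also $\hin{\nu}{x}\geq0$, we can write
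\begin{equation}\label{eq:nu}
\nu=\sin\theta\,x+\cos\theta\,Jx,\qquad 0\leq\theta\leq\pi.
\end{equation}
A Legendrian boundary is \emph{capillary} if the \emph{contact angle} $\theta$ is locally constant, and \emph{free} if $\theta=\frac\pi2$.

The basic minimal examples are the equatorial disk and the Lagrangian catenoids $\Sigma_\lambda$, $0<\abs{\lambda}<\frac12$ (see \cite{CU,LWW} and Example~\ref{exam}). Li, Wang and Weng showed that every minimal disk with Legendrian capillary boundary is equatorial, and conjectured that every embedded minimal annulus with such a boundary is a Lagrangian catenoid. Their model was the conjecture of Fraser and Li \cite{FL} on the critical catenoid in $\B^3$, of which Parise and Zhu \cite{PZ} have recently announced a proof. The Lagrangian conjecture was settled in \cite{LS}, for immersed annuli as well.

\begin{theorem}[Luo and Sun]\label{thm:LS}
Let $x:\Sigma\to\B^4$ be a minimal Lagrangian immersion of an annulus, with Legendrian capillary boundary on $\Sph^3$. Then $x(\Sigma)$ is congruent to a Lagrangian catenoid $\Sigma_\lambda$ with $0<\abs{\lambda}<\frac12$.
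\end{theorem}

We know of two earlier proofs. Luo and Sun first show, from identities for the second fundamental form, that the boundary curves are great circles. They then parametrize $\Sigma$ conformally by a round annulus, compare the two contact angles by means of the holomorphic cubic differential, solve a Dirichlet problem for $x$, and determine all inner products among the four coefficient vectors of the solution. A separate argument shows that a free boundary forces an equatorial disk.

The second proof is contained in the work of Gao, Luo, Ma and Yin \cite{GLMY}, who classify minimal and self-similar Lagrangian submanifolds with Legendrian capillary boundary, in every dimension and with any topology. They match the submanifold with a model near one boundary component by Aronszajn's unique continuation theorem, derive a splitting by real analyticity, and follow a flow to the other component. For the free boundary case they rely on Gao, Ma and Yao \cite{GMY}.

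In this note we prove Theorem~\ref{thm:LS} by showing that a single holomorphic function, the product of two coordinates, is constant. The tools are uniqueness for a linear ordinary differential equation, the reflection principle and identity theorem in one complex variable, and elementary covering space theory. We need no conformal parametrization of $\Sigma$, no cubic differential, no comparison between boundary components and no unique continuation theorem for elliptic systems. The disk and the catenoids come out of the same computation (Theorem~\ref{thm:main}). The resulting classification is the two-dimensional minimal case of \cite{GLMY}, except that here the boundary need only be Legendrian and capillary along one arc. Our method is specific to minimal surfaces.

Several ingredients are known. Lemma~\ref{lem:complex} is the classical fact that a minimal Lagrangian surface has constant Lagrangian angle \cite{HL} and is holomorphic for another complex structure \cite{CM}; we include its proof. Our coordinates are those used in \cite{LS} to describe the catenoids. That the boundary consists of great circles is the key observation of \cite{LS}. A footnote there reports that G.~Wang also noticed this and had an idea for proving the conjecture, which we have not seen. The principle that one boundary curve and its contact angle determine the surface goes back to Bj\"orling, and is used in \cite[Corollary~3.9]{KL} and \cite{GLMY}. What we add is the normalization in Lemma~\ref{lem:boundary}, which reduces all of this to the equation $zw=\mathrm{const}$.

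Section~\ref{sec:2} contains two lemmas, on the tangent planes and on the boundary. The main results are stated and proved in Section~\ref{sec:3}.

\section{Properties of the tangent planes and the Legendrian boundary}\label{sec:2}

Any two orthogonal complex structures on $\R^4$ are conjugate by an orthogonal map. We may therefore write the points of $\R^4$ as pairs $(z,w)$ of complex numbers and take
\[
J(z,w)=(-\bar w,\bar z).
\]
Multiplication by $i$, that is $(z,w)\mapsto(iz,iw)$, is a second orthogonal complex structure, and $iJ=-Ji$. The words \emph{complex line} and \emph{holomorphic} always refer to $i$, while \emph{Lagrangian}, \emph{Legendrian} and \emph{congruence} always refer to $J$. The maps $e^{\varphi J}=\cos\varphi+\sin\varphi\,J$ are orthogonal and satisfy
\begin{equation}\label{eq:rules}
e^{-\varphi J}i=i\,e^{\varphi J},\qquad
e^{\varphi J}(z,0)=(z\cos\varphi,\ \bar z\sin\varphi).
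\end{equation}

The maps $i$, $J$ and $Ji$ are skew-symmetric, so $e,Je,ie,Jie$ is an orthonormal basis of $\R^4$ for every unit vector $e$. In particular, complex lines are Lagrangian. If $e_1,e_2$ is an orthonormal basis of any Lagrangian plane, then $e_1,Je_1,e_2,Je_2$ is also an orthonormal basis of $\R^4$. Hence, for every unit vector $e$, there is a congruence taking $e_1$ to $e$ and $e_2$ to $ie$.

Let $\bar\nabla$ be the Euclidean connection, $\mathbf B$ the second fundamental form of $x$, and $\mathbf H$ its trace.

\begin{lem}\label{lem:complex}
If $x$ is minimal and one of its tangent planes is a complex line, then all of them are.
\end{lem}

\begin{proof}
Let $e_1,e_2$ be a local orthonormal tangent frame. Since $e_2$ is orthogonal to $e_1$ and $Je_1$, there is locally a smooth function $\varphi$ with
\[
e_2=e^{\varphi J}ie_1,\qquad\text{and so}\qquad Je_2=-e^{\varphi J}iJe_1.
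\]
For a tangent field $V$ we get $\bar\nabla_Ve_2=V(\varphi)Je_2+e^{\varphi J}i\bar\nabla_Ve_1$. Taking the inner product with $Je_2$ gives
\[
V(\varphi)=\sum_{k=1}^2\hin{\mathbf B(V,e_k)}{Je_k}
=\sum_{k=1}^2\hin{\mathbf B(e_k,e_k)}{JV}=\hin{\mathbf H}{JV}=0,
\]
where the second equality comes from differentiating $\hin{V}{Je_k}=0$ along $e_k$. Thus $\varphi$ is locally constant. The tangent plane is a complex line exactly where $\varphi\in\pi\mathbb Z$. The set of such points is therefore open and closed in the connected surface $\Sigma$.
\end{proof}

Write $x=(z,w)$. When all tangent planes are complex lines, $dz$ and $dw$ are complex linear on them and never vanish together. Near each interior point, one of $z,w$ is then a local coordinate and the other is a holomorphic function of it. So the interior of $\Sigma$ is a connected Riemann surface on which $z$ and $w$ are holomorphic.

\begin{lem}\label{lem:boundary}
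Let $x$ be minimal, and suppose that \eqref{eq:nu} holds with constant $\theta$ along an open arc $\Gamma\subset\partial\Sigma$. Put $\beta=\frac\pi4-\frac\theta2$. After a congruence, all tangent planes are complex lines and $x|_\Gamma$ has the arclength parametrization
\begin{equation}\label{eq:circle}
\gamma(t)=\left(e^{it}\cos\beta,\ -e^{-it}\sin\beta\right).
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{eq:nu} says that $\nu=e^{2\beta J}x$. Let $\gamma(t)$ parametrize $x|_\Gamma$ by arclength, with $t=0$ at a point $p\in\Gamma$. The vectors $\nu(p),\gamma'(0)$ form an orthonormal basis of a Lagrangian plane, so after a congruence
\[
\nu(p)=e^{\beta J}(1,0),\qquad\gamma'(0)=i\nu(p).
\]
The tangent plane at $p$ is now a complex line, and by Lemma~\ref{lem:complex} so is every tangent plane. Hence $\gamma'=\pm i\nu$ along $\Gamma$, and the sign is $+$ by continuity. Therefore
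\[
\gamma'=i\,e^{2\beta J}\gamma,\qquad\gamma(0)=e^{-\beta J}(1,0).
\]
By \eqref{eq:rules}, the curve $c(t)=e^{-\beta J}(e^{it},0)$ satisfies $c'=i\,e^{\beta J}(e^{it},0)=i\,e^{2\beta J}c$, and it has the same initial value. So $\gamma=c$, which is \eqref{eq:circle}.
\end{proof}

\section{Main results and proofs}\label{sec:3}

We first describe the model surfaces.

\begin{eg}[The disk and the Lagrangian catenoids]\label{exam}
For real $\lambda$ with $\abs{\lambda}\leq\frac12$, put
\[
r_\pm=\sqrt{\tfrac12\pm\sqrt{\tfrac14-\lambda^2}},\qquad
A_\lambda=\{z\in\C: r_-\leq\abs{z}\leq r_+\},\qquad
\Sigma_\lambda=\{(z,\lambda/z):z\in A_\lambda\},
\]
where $\lambda/z$ is read as $0$ when $\lambda=0$. The point $(z,\lambda/z)$ lies in $\B^4$ exactly when $z\in A_\lambda$, and on $\Sph^3$ exactly when $z\in\partial A_\lambda$. If $\abs{\lambda}=\frac12$, then $A_\lambda$ is only a circle. If $\abs{\lambda}<\frac12$, then $\Sigma_\lambda$ is a holomorphic curve, hence minimal and Lagrangian. The surface $\Sigma_0$ is the equatorial disk, and the annuli $\Sigma_\lambda$ with $0<\abs{\lambda}<\frac12$ are the Lagrangian catenoids. On the boundary circle $\abs{z}=r_\pm$ of a catenoid,
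\[
\nu=\pm(z,-\lambda/z)=\sqrt{1-4\lambda^2}\,x\mp2\lambda\,Jx,
\]
so the boundary is Legendrian capillary.
\end{eg}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact connected surface, and let $x:\Sigma\to\B^4$ be a minimal Lagrangian immersion with $x(\partial\Sigma)\subset\Sph^3$. Suppose that some nonempty open arc $\Gamma\subset\partial\Sigma$ is Legendrian with constant contact angle $\theta$, and put $\lambda=-\frac12\cos\theta$. Then $\abs{\lambda}<\frac12$ and, after a congruence, $x$ is a finite covering map onto $\Sigma_\lambda$.
\end{theorem}

\begin{proof}
Normalize $x=(z,w)$ as in Lemma~\ref{lem:boundary}. Then $z$ and $w$ are holomorphic, and by \eqref{eq:circle}
\[
zw=-\sin\beta\cos\beta=-\tfrac12\cos\theta=\lambda\qquad\text{on }\Gamma.
\]
Since $\abs{\beta}\leq\frac\pi4$, we have $\cos\beta>0$, so \eqref{eq:circle} also shows that $z\neq0$ and $dz\neq0$ on $\Gamma$. Thus $z$ identifies a neighborhood of a point of $\Gamma$ with a one-sided neighborhood of an arc of the circle $\abs{z}=\cos\beta$. There $zw-\lambda$ is a holomorphic function of $z$ that is continuous up to the arc and vanishes on it. By Schwarz reflection and the identity theorem,
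\[
zw\equiv\lambda\qquad\text{on }\Sigma.
\]
If $\lambda=0$, this forces $w\equiv0$, because $z\not\equiv0$. So in every case $x=(z,\lambda/z)$.

It follows that $z$ maps $\Sigma$ into $A_\lambda$ and $\partial\Sigma$ into $\partial A_\lambda$. As $x$ is an immersion, $dz$ is invertible everywhere, so $z$ maps the interior of $\Sigma$ onto an open subset of $\C$. This subset lies in the interior of $A_\lambda$, and in particular $\abs{\lambda}<\frac12$. Hence $z:\Sigma\to A_\lambda$ is a local diffeomorphism of surfaces with boundary. Since $\Sigma$ is compact and $A_\lambda$ is connected, it is a finite covering map.
\end{proof}

A connected covering of a disk has one sheet, and a connected finite covering of an annulus is an annulus. This gives the free boundary theorem of \cite{LS} and, for immersions, the disk theorem of \cite{LWW}.

\begin{cor}\label{cor:disk}
In Theorem~\ref{thm:main}, if $\theta=\frac\pi2$, then $x$ is a diffeomorphism onto an equatorial disk. If $\theta\neq\frac\pi2$, then $\Sigma$ is an annulus.
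\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Apply Theorem~\ref{thm:main} to any boundary arc. Since $\Sigma$ is an annulus, it does not cover the disk $\Sigma_0$, so $\lambda\neq0$. Thus $x(\Sigma)$ is congruent to $\Sigma_\lambda$ with $0<\abs{\lambda}<\frac12$. If $x$ is an embedding, the covering has one sheet and $x$ is a diffeomorphism onto this catenoid.
\end{proof}

\end{document}
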